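# When does the Hartle–Hawking–Israel state exist?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give necessary and sufficient conditions for a Klein–Gordon field to have a Killing-invariant Hadamard state across a bifurcate Killing horizon. For a stationary horizon with a wedge reflection, such a state exists exactly when the spatial energy form is subcritical. This needs no sign condition on the potential, no compactness of the bifurcation surface and no assumption on the geometry at infinity. Without assuming a reflection, we classify the invariant Hadamard two-point functions on the full field algebra. For a static horizon with compact connected bifurcation surface, we prove that the wedge reflection is itself necessary, up to a conformal factor.

## 1. Setting and results

Let $(M,g)$ be a connected globally hyperbolic spacetime of dimension $d+1\ge2$, with a complete Killing field $X$ and flow $\phi_t$. We assume throughout that it has a *stationary bifurcate Killing horizon*:

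- The zero set $B$ of $X$ is a nonempty submanifold of codimension two, contained in a smooth spacelike Cauchy surface $\Sigma$.
- $X$ is timelike on $\Sigma\setminus B$.
- The surface gravity $\kappa>0$ is the same on all components of $B$.

Put $\beta=2\pi/\kappa$. Let $h$ be the induced metric and $n$ the future unit normal of $\Sigma$. Write $X=Nn+w$ with $w$ tangent to $\Sigma$. The horizon is *static* if $w=0$. The wedges $M^\pm\cong\mathbb R\times\Sigma^\pm$ are the domains of dependence of $\Sigma^\pm=\{\pm N>0\}$.

The field equation is $Pu=0$, where $P=-\Box_g+m$, $m\in C^\infty(M;\mathbb R)$ and $Xm=0$. A *reflection* is a smooth involution $r$ of $\Sigma$ which fixes $B$ pointwise, preserves $h,w,m$, and satisfies $N\circ r=-N$. A wedge reflection in the sense of [S, G1, G2] induces one on a suitable $\Sigma$.

### Previous results

Kay and Wald [KW, K2] proved that invariant Hadamard states are unique on a subalgebra attached to the horizon, and thermal there if a wedge reflection exists. Extending these conclusions beyond that subalgebra required further hypotheses; see also [KL, Appendix B].

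Sanders [S] constructed the Hartle–Hawking–Israel (HHI) state for static horizons with a wedge reflection and $m>0$. Gérard [G1] gave a short proof for $m\ge m_0^2>0$.

The strongest stationary result I know is Gérard's [G2]. It assumes a wedge reflection, $m\ge m_0^2>0$, $B$ compact and connected, $X$ uniformly timelike near infinity, and $(\Sigma,h)$ complete.

### New results

For $f\in C_c^\infty(\Sigma^\pm)$ put
$$a_\pm(f)=\int_{\Sigma^\pm}\big(|df|_h^2-N^{-2}|wf|^2+m|f|^2\big)\,|N|\,d\mathrm{vol}_h .$$
Call $a_\pm$ *subcritical* if for each compact $C\subset\Sigma^\pm$ there is $c_C>0$ with $\|f\|^2_{L^2(C)}\le c_C\,a_\pm(f)$ for all such $f$.

**Theorem A (existence).** Suppose there is a reflection and $a_+$ is subcritical. Then the double $\beta$-KMS state on $M^+\cup M^-$ exists and has a unique quasi-free Hadamard extension to $M$. This extension is pure and invariant.

**Theorem B (necessity and classification).** Suppose there is an invariant Hadamard two-point function on $M$. No reflection is assumed.

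1. Both $a_+$ and $a_-$ are subcritical.
2. Exactly one invariant Hadamard two-point function $\Lambda_0$ is pure. It is $\beta$-KMS on each whole wedge.
3. The invariant Hadamard two-point functions are exactly the kernels $\Lambda_0+C$, where $C$ is smooth, real, symmetric, positive semidefinite, and annihilated by $P$ and by $X$ in each variable.

Thus, given a reflection, the hypothesis of Theorem A is optimal.

In the static case put $\alpha=(d-1)/2$. On $\Sigma\setminus B$ define the optical metric and potential
$$\gamma=N^{-2}h,\qquad \tilde m=N^2m+|N|^{-\alpha}\Delta_\gamma|N|^\alpha .$$
In the wedges, $Pu=0$ is equivalent to $(\partial_t^2-\Delta_\gamma+\tilde m)|N|^\alpha u=0$. An *optical reflection* is a smooth involution of $\Sigma$ which fixes $B$ pointwise, exchanges $\Sigma^\pm$, and preserves $\gamma$ and $\tilde m$.

**Theorem C (the static case).** Let the horizon be static, with $B$ compact and connected as in [G1]. An invariant Hadamard state exists if and only if $a_+$ is subcritical and there is an optical reflection.

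**Corollary D.**

1. Given a reflection, the HHI state exists if $m\ge0$ and $m$ does not vanish identically on any component of $\Sigma^+$. It also exists for $m=0$ on Kruskal spacetime.
2. The massless minimally coupled field on de Sitter spacetime has no Hadamard state invariant under a one-parameter group of boosts. This was conjectured by Kay and Lupo [KL].
3. On Kruskal spacetime, if the invariant potential $m$ is not symmetric between the two wedges, there is no invariant Hadamard state.

Item 3 is a boundaryless analogue of the "black hole in one box" conjecture of [KL]. I do not treat timelike boundaries, and I prove the necessity of a reflection only in the setting of Theorem C.

**Ideas used from elsewhere.** Section 3 uses Kay's double KMS states [K1], and Gérard's Calderón operator and symbol-continuity argument [G1, G2]. The horizon formula in Section 4 and its use for uniqueness are due to Kay and Wald. Section 5 is related to the uniqueness theorems of [IK, L]. Section 7 adapts the boundary control method [KKL], which was used with radiation fields in [SB, HS].

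## 2. Conventions and cited facts

**Geometry** (see [KW, S]). Let $e$ be the unit normal to $B$ in $\Sigma$ pointing into $\Sigma^+$. On $B$ we have $\nabla N=\kappa e$, and $w$ vanishes there to second order. The map
$$(U,V,\omega)\mapsto\exp_\omega\big(\tfrac12V(n+e)+\tfrac12U(n-e)\big),\qquad\omega\in B,$$
gives coordinates on a small tubular neighbourhood $O$ of $B$. In them,
$$\phi_t(U,V,\omega)=(e^{-\kappa t}U,e^{\kappa t}V,\omega),\qquad M^+\cap O=\{U<0<V\}.$$
We transport these coordinates along the horizons by the flow. The two horizons are parametrized by
$$p_1(v,\omega)=(0,v,\omega),\qquad p_2(v,\omega)=(-v,0,\omega),\qquad v\in\mathbb R.$$
Their parts $\pm v\ge0$ lie in $\partial M^\pm$. Their *outer sides* are $\{U>0\}$ and $\{V<0\}$ respectively. Reversing the time orientation exchanges the wedges, so statements proved for $M^+$ have counterparts for $M^-$.

**Fields.** Let $\mathcal S$ be the space of smooth complex solutions with compactly supported Cauchy data. Let $\mathcal S^\pm$ consist of those with data supported in $\Sigma^\pm$. A subscript $\mathbb R$ denotes real solutions. Put
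$$\sigma(u,v)=\int_\Sigma(u\,\partial_nv-v\,\partial_nu),\qquad q(u,v)=i\sigma(\bar u,v),\qquad T_tu=u\circ\phi_t.$$
The causal propagator $E$ is normalized by $\sigma(u,EF)=\int_M uF$. It maps $L^2_c(M)$ continuously to *finite-energy* solutions, meaning those with data in $H^1_c\oplus L^2_c$ [BW].

A *two-point function* is a positive semidefinite Hermitian form $\lambda$ on $\mathcal S$ with $\lambda(u,v)-\lambda(\bar v,\bar u)=q(u,v)$. Its spacetime kernel is $\Lambda=\lambda(E\cdot,E\cdot)$. Every two-point function defines a quasi-free state, so existence questions for Hadamard states reduce to two-point functions.

Write $\lambda(u,v)=\langle Ku,Kv\rangle$, where $K$ is linear with dense range in a Hilbert space $\mathcal H$. Put $\Phi=KE$. For real $u,v$ we have $2\operatorname{Im}\langle Ku,Kv\rangle=\sigma(u,v)$. We call $\lambda$ pure if its quasi-free state is pure. This holds exactly when $K\mathcal S_{\mathbb R}$ is dense [KW, Appendix A].

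We use the following results.

**(F1)** [R; GW; G1, §3]. Hadamard two-point functions exist, and any two differ by a smooth kernel. For each of them, the wavefront set of $\Phi$ lies in one half of the null cone. On Cauchy data $(u,\partial_nu)$, each is a matrix of classical pseudodifferential operators with entrywise principal symbols
$$\frac12\begin{pmatrix}|\xi|_h&i\\-i&|\xi|_h^{-1}\end{pmatrix}.$$
In particular, it is continuous on $H^{1/2}_c\oplus H^{-1/2}_c$.

**(F2)** $C_c^\infty(\Sigma\setminus B)$ is dense in $H_c^{\pm1/2}(\Sigma)$. Test functions vanishing near a closed submanifold of codimension two are dense in $H^1_c$. Both statements follow from logarithmic cutoffs.

**(F3)** [SV]. A quasi-free KMS state for a future-directed timelike Killing flow on a globally hyperbolic spacetime is Hadamard.

**(F4)** (Hörmander [H, Theorem 28.3.4]). Suppose $g^{-1}(d\psi,d\psi)\ne0$ at $p$, and $\nabla^2\psi(Y,Y)>0$ for all nonzero null $Y\in T_pM$ with $Y\psi=0$. A smooth solution that vanishes on $\{\psi>\psi(p)\}$ near $p$ vanishes near $p$.

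**(F5)** (Tataru [T]; see [KKL]). In a wedge, smooth solutions have unique continuation across every timelike hypersurface. In the static case, a solution vanishing near $[-T,T]\times\{y_0\}$ vanishes where $|t|+d_\gamma(y,y_0)<T$.

## 3. Proof of Theorem A

Steps 1–3 use only the data $(h,N,w,m,r)$ on $\Sigma$ and the global hyperbolicity of the wedges. This will matter in Section 7.

### Step 1. The double KMS state

Let $\mathfrak h_\pm=L^2(\Sigma^\pm,|N|^{-1}d\mathrm{vol}_h)$. Describe solutions in the wedges by $(u_0,u_1)=(u,Xu)|_\Sigma$. On $M^+$,
$$N^2P=\partial_t^2+Z\partial_t+A.$$
Here $Z=w^*-w$, the adjoint is taken in $\mathfrak h_+$, and $A$ is the differential operator of the form $a_+$ in $\mathfrak h_+$. Put $H=iX$. On $\mathcal S^+$ we have
$$q(u,v)=i\langle u_0,v_1+Zv_0\rangle-i\langle u_1,v_0\rangle,\qquad \mathcal E(u,v):=q(u,Hv)=a_+(u_0,v_0)+\langle u_1,v_1\rangle. \tag{1}$$

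Let $\mathcal E^+$ be the completion of $\mathcal S^+$ for $\mathcal E$. The group $T_t=e^{-itH}$ is unitary on it. The invariant subspace $\mathcal S^+$ is a core for $H$, by Nelson's invariant domain theorem.

By subcriticality, the component maps $u\mapsto[u]_0,[u]_1$ extend continuously from $\mathcal E^+$ to $L^2_{\rm loc}(\Sigma^+)$. So for $v\in\mathcal S^+$ there is $v'\in\mathcal E^+$ with $q(\cdot,v)=\mathcal E(\cdot,v')$. On the core, $\mathcal E(Hu,v')=\mathcal E(u,v)$, so $Hv'=v$. Thus $H$ has dense range and is injective, and
$$\mathcal S^+\subset\operatorname{Dom}H^{-1},\qquad q(u,v)=\mathcal E(u,H^{-1}v). \tag{2}$$

For $z\ne0$ put $\vartheta(z)=\big(z(1-e^{-\beta z})\big)^{-1/2}$. Then
$$\vartheta(-z)=e^{-\beta z/2}\vartheta(z),\qquad \vartheta(z)^2-\vartheta(-z)^2=1/z.$$
Let $R:\mathcal S^+\to\mathcal S^-$ pull back $(u_0,u_1)$ by $r$. It commutes with $T_t$ and reverses the sign of $\sigma$. Define
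$$K(v^++Rv^-)=\vartheta(H)v^+-\vartheta(-H)v^-,\qquad v^\pm\in\mathcal S^+. \tag{3}$$
Complex conjugation anticommutes with $H$. Together with (2), this shows that (3) defines an invariant two-point function on $\mathcal S^+\oplus\mathcal S^-$. It is that of the double $\beta$-KMS state. By (F3), it is Hadamard in each wedge.

It is also pure. Suppose $\psi$ is real-orthogonal to $e^{-itH}\vartheta(\pm H)v$ for all $t$, both signs and all $v\in\mathcal S^+_{\mathbb R}$. The spectral measures of $H$ then satisfy
$$\vartheta(\pm z)\,d\mu_{\psi,v}+\vartheta(\mp z)\,d\mu_{\bar\psi,v}=0.$$
Since $\vartheta(z)^2\ne\vartheta(-z)^2$, we get $\mu_{\psi,v}=0$ for all $v$. Hence $\psi=0$.

### Step 2. A Euclidean Green operator

On $(\mathbb R/\beta\mathbb Z)\times\Sigma^+$, substitute $\partial_t=i\partial_\tau$ to obtain
$$P_E=N^{-2}(-\partial_\tau^2+iZ\partial_\tau+A).$$
This is the divergence-form operator with potential $m$, density $d\mu=N\,d\tau\,d\mathrm{vol}_h$, and complex cometric
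$$g_E^{-1}=N^{-2}(\partial_\tau+iw)^2+h^{-1}.$$
The real part of this cometric is positive definite.

As in [G2], these objects extend across $B$. In Gaussian coordinates $(s,\omega)$ for $B\subset\Sigma$, the reflection is $s\mapsto-s$. By parity, $h=ds^2+h_s$, $N=\kappa s\,b$ and $w=s^2Y$, where $Y$ is a combination of $s\partial_s$ and the $\partial_{\omega^i}$. The coefficients of $Y$, and $h_s,b,m$, are smooth in $(s^2,\omega)$, and $b=1$ on $B$. Hence
$$g_E^{-1}=\partial_s^2+\frac{\partial_\tau^2}{\kappa^2s^2}+\frac{b^{-2}-1}{\kappa^2s^2}\partial_\tau^2+\frac{2i\,\partial_\tau\cdot Y-s^2Y^2}{\kappa^2b^2}+h_s^{-1}.$$
In the coordinates $(x_1,x_2)=s(\cos\kappa\tau,\sin\kappa\tau)$ this is smooth and has positive definite real part, including at $s=0$. The density $\mu$ is smooth and positive there. Adding $B$ thus gives a connected manifold $M_E$ on which $P_E$ is smooth and elliptic.

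Let $Q(f)=\operatorname{Re}\langle f,P_Ef\rangle_{L^2(\mu)}$. For $f\in C_c^\infty(M_E\setminus B)$,
$$Q(f)=\int\big(\|\partial_\tau f\|^2_{\mathfrak h_+}+a_+(f)\big)\,d\tau .$$
By (F2), $Q\ge0$ on $C_c^\infty(M_E)$. A nonnegative real Schrödinger form has a smooth positive supersolution $\zeta$ (the Allegretto–Piepenbrink theorem; see [FS]). Therefore
$$Q(f)\ge\int\zeta^2\,|d(f/\zeta)|^2_{\operatorname{Re}g_E^{-1}}\,d\mu.$$
By subcriticality, $Q$ also controls the $L^2$ norm on a ball away from $B$. Poincaré's inequality now gives, for each compact $C\subset M_E$,
$$\|f\|^2_{H^1(C)}\le c_C\,Q(f). \tag{4}$$

The form of $P_E$ need not be sectorial, so we invert it using the resolvent of $X$. For $\nu\in\kappa\mathbb Z$ and $f\in C_c^\infty(\Sigma^+)$, put
$$u=-(X+\nu)^{-1}(0,f),\qquad R_\nu f=[u]_0 .$$
For $\nu=0$ this is defined by (2). Approximation from the core gives $[u]_1=-\nu[u]_0$ and $(\nu^2-\nu Z+A)R_\nu f=f$. Applying $X+\nu$ to $(f,-\nu f)$ and to $(0,v_0)$ gives, for $v\in\mathcal S^+$,
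$$R_\nu(\nu^2-\nu Z+A)f=f,\qquad [(X+\nu)^{-1}v]_0=R_\nu\big((\nu-Z)v_0-v_1\big). \tag{5}$$
Also $\mathcal E(u,u)=\operatorname{Re}\langle R_\nu f,f\rangle$. This follows from the skew-adjointness of $X$ if $\nu\ne0$, and from (1) and (2) if $\nu=0$.

Choose $u^{(l)}\in\mathcal S^+$ converging to $u$ in graph norm. Put $f_l=-u_1^{(l)}/\nu$ if $\nu\ne0$, and $f_l=u_0^{(l)}$ if $\nu=0$. Then $f_l\to R_\nu f$ in $L^2_{\rm loc}$, and
$$\nu^2\|f_l\|^2+a_+(f_l)\longrightarrow\operatorname{Re}\langle R_\nu f,f\rangle. \tag{6}$$

Let $\mathcal T$ be the span of the functions $e^{i\nu\tau}f$. Define $G$ on $\mathcal T$ by
$$G(e^{i\nu\tau}f)=e^{i\nu\tau}R_\nu(N^2f).$$
By (4), (6) and orthogonality of the modes, $GF\in H^1_{\rm loc}(M_E)$ and
$$\|GF\|^2_{H^1(C)}\le c_C\operatorname{Re}\langle GF,F\rangle_{L^2(\mu)},\qquad F\in\mathcal T.$$
By (F2), $\mathcal T$ is dense in $H^1_c(M_E)$ and in $H^{-1}_c(M_E)$. Taking $C$ to contain a neighbourhood of $\operatorname{supp}F$, we see that $G$ extends continuously to $H_c^{-1}\to H^1_{\rm loc}$. Moreover $GP_E=1$ on $H^1_c$ and $P_EG=1$ on $H_c^{-1}$. The last identity holds across $B$ because, by (F2), no nonzero element of $H^{-1}_{\rm loc}$ is supported in $B$.

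Let $G_0$ be a properly supported parametrix, with $G_0P_E=1+S$ and $P_EG_0=1+S'$. Then $G=G_0-SG_0+SGS'$. So $G-G_0$ has a smooth kernel, and $G$ acts on all compactly supported distributions.

### Step 3. The Calderón operator

Embed $\Sigma$ in $M_E$ by $y\mapsto(0,y)$ on $\Sigma^+$ and $y\mapsto(\beta/2,ry)$ on $\Sigma^-$. Near $B$ its image is $\{x_2=0\}$. The complex vector field
$$\mathfrak n=N^{-1}(i\partial_\tau-w)$$
is smooth and transverse along $\Sigma$, since it equals $ib^{-1}\partial_{x_2}-w/N$ near $B$. Put $\operatorname{tr}f=(f,\mathfrak nf)|_\Sigma$, regarded as Cauchy data. In the variables $(u_0,u_1)$ this is $(f,i\partial_\tau f)$.

For $v\in\mathcal S$, define a distribution $s_v$ supported on $\Sigma$ by $\int fs_v\,d\mu=i\sigma(\operatorname{tr}f,v)$. Let $\mathsf c v$ be the trace $\operatorname{tr}Gs_v$ taken from the side $0<\tau<\beta/2$.

Layer potentials of an elliptic parametrix are smooth up to the boundary, and their traces are classical pseudodifferential operators [CP, Chapter 5; H, §20.1]. Here the entries $\mathsf c_{jk}$, for $j,k\in\{0,1\}$, have order $j-k$. Thus
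$$\lambda(u,v):=q(u,\mathsf cv)$$
is continuous on $H_c^{1/2}\oplus H_c^{-1/2}$.

We claim that $\lambda$ extends (3). For $v\in\mathcal S^+$, (1) gives
$$N^2s_v=-\delta'(\tau)v_0+i\delta(\tau)(v_1+Zv_0).$$
By (5), the Fourier coefficients of $Gs_v$ are $\beta^{-1}[(H+i\nu)^{-1}v]_0$. Hence
$$Gs_v(\tau)=\big[e^{-\tau H}(1-e^{-\beta H})^{-1}v\big]_0,\qquad0<\tau<\beta .$$
The source $s_{Rv}$ is minus the translate of $s_v$ by $\beta/2$. For $v=v^++Rv^-$ and $0<\tau<\beta/2$, it follows that $(Gs_v,i\partial_\tau Gs_v)$ are the components of
$$\Psi(\tau)=e^{-\tau H}H\vartheta(H)Kv.$$
Using (2), we obtain
$$q(u,\mathsf cv)=q(u^+,\Psi(0))-q(u^-,\Psi(\beta/2))=\mathcal E(Ku,Kv),$$
as claimed.

By (F2) and continuity, $\lambda$ is a two-point function on all of $\mathcal S$, and $K$ extends to $\mathcal S$ with values in the same Hilbert space. Its real range was already dense, so $\lambda$ is pure.

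### Step 4. The Hadamard property

Subtract a Hadamard two-point function from $\lambda$. By (F1), the difference is a matrix of classical pseudodifferential operators. By Step 1, its kernel is smooth on $\Sigma^+\times\Sigma^+$ and on $\Sigma^-\times\Sigma^-$. Each homogeneous term of its symbol therefore vanishes over $\Sigma\setminus B$, and by continuity over $\Sigma$. So the difference is smoothing and $\lambda$ is Hadamard.

By (F1) and (F2), a Hadamard two-point function is determined by its restriction to $\mathcal S^+\oplus\mathcal S^-$. This proves uniqueness. Applied to $\lambda(T_t\cdot,T_t\cdot)$, it also proves invariance. ∎

## 4. Horizon vectors

From now on $\lambda$ is an arbitrary invariant Hadamard two-point function, and no reflection is assumed. Define the self-adjoint operator $L$ on $\mathcal H$ by $KT_t=e^{-itL}K$, and put $D=e^{-\beta L/2}$. By (F1), $K$ extends to finite-energy solutions.

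Let $\mathcal K^\pm$ be the closure of $K\mathcal S^\pm_{\mathbb R}$. Then $\operatorname{Im}\langle\mathcal K^+,\mathcal K^-\rangle=0$. We also put
$$\epsilon_1=1,\quad\epsilon_2=-1,\qquad \mathcal D^\pm=C_c^\infty(\{\pm v>0\}\times B;\mathbb R),$$
$$\check f(v,\omega)=f(-v,\omega),\qquad \hat f(\xi,\omega)=\int e^{i\xi v}f(v,\omega)\,dv .$$

**Lemma 1.** For $f\in C_c^\infty(\mathbb R\times B)$ and $j=1,2$, there is a unique finite-energy solution $S_jf$ with
$$\sigma(u,S_jf)=2\epsilon_j\int u(p_j(v,\omega))\,\partial_vf\,dv\,d\omega,\qquad u\in\mathcal S. \tag{7}$$
The map $k_j=KS_j$ satisfies
$$\|k_jf\|^2=\frac1\pi\int_B\int_0^\infty\xi\,|\hat f(\epsilon_j\xi,\omega)|^2\,d\xi\,d\omega . \tag{8}$$
Let $\mathcal H_j$ be the closure of its range. Then:

(a) The vectors $k_jf$ with $f$ real are dense in $\mathcal H_j$. The space $\mathcal H_j$ reduces $L$, and $L$ has no kernel in it.

(b) $k_j\mathcal D^\pm$ lies in $\mathcal K^\pm$, and its complex span is dense in $\mathcal H_j$.

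(c) For $f\in\mathcal D^+$, we have $k_jf\in\operatorname{Dom}D$ and $Dk_jf=-k_j\check f$.

*Proof.* We treat $j=1$. The other case is the same, with $t\to-\infty$ in place of $t\to+\infty$.

Formula (7) determines $S_1f$ and gives $T_tS_1f=S_1(f(e^{\kappa t}\cdot))$. Using the flow, we may assume $f=\chi|_{U=0}$ with $\chi\in C_c^\infty(O)$. By Green's formula,
$$S_1f=E(1_{\{U<0\}}P\chi)$$
satisfies (7).

Let $\Sigma_t=\phi_t\Sigma$. By dominated convergence, $S_1f$ is the finite-energy limit of $E(1_{J^-(\Sigma_t)}P\chi)$ as $t\to+\infty$. The latter solution has the same data on $\Sigma_t$ as $\chi$. By invariance, $\|k_1f\|^2$ is the limit of $\lambda$ evaluated on the data of $\chi\circ\phi_t$ on $\Sigma$.

Use $s=V$ and $\omega$ as coordinates on $\Sigma$ near $B$. There $U=-s+O(s^2)$ and $\partial_nV=1+O(s)$. Put $\varepsilon=e^{-\kappa t}$ and $f_\varepsilon=f(s/\varepsilon,\omega)$. The data of $\chi\circ\phi_t$ are $(f_\varepsilon,\partial_sf_\varepsilon)+o(1)$ in $H^1\oplus L^2$.

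By (F1), the value of $\lambda$ on these data is $\langle f_\varepsilon,\operatorname{Op}(b)f_\varepsilon\rangle+o(1)$. Here $b$ is a symbol of order one with principal part $(|\xi|_h-\xi_s)^2/(2|\xi|_h)$. Rescaling $s=\varepsilon v$ replaces $b$ by $\varepsilon b(\varepsilon v,\omega,\xi_s/\varepsilon,\xi_\omega)$, which tends to $2|\xi_s|1_{\{\xi_s<0\}}$. Dominated convergence gives (8).

Thus $\mathcal H_1\cong L^2(\mathbb R_+\times B,\pi^{-1}\xi\,d\xi\,d\omega)$, and $e^{-itL}$ acts by
$$\hat f(\xi)\mapsto e^{-\kappa t}\hat f(e^{-\kappa t}\xi).$$
This proves (a). For $f\in\mathcal D^+$, the function $\hat f$ is entire and decays rapidly in the closed upper half-plane. Analytic continuation to $t=-i\beta/2$ proves (c).

For $f\in\mathcal D^\pm$, (7) shows that the data of $S_1f$ vanish on $\Sigma^\mp$. They are therefore $H^1_c\oplus L^2_c$ limits of data in $\mathcal S^\pm_{\mathbb R}$, so $k_1f\in\mathcal K^\pm$. Finally, a vector orthogonal to $k_1\mathcal D^\pm$ defines a distribution in $v$ which has one-sided Fourier support and vanishes on a half-line. Such a distribution is zero. This proves (b). ∎

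Let $\mathcal H_0=\overline{\mathcal H_1+\mathcal H_2}$, with orthogonal projection $\Pi$. It reduces $L$, and $L$ has no kernel in it. Put $\mathcal L^\pm=k_1\mathcal D^\pm+k_2\mathcal D^\pm$, and let $\mathcal K_0^\pm\subset\mathcal K^\pm$ be its closure.

**Lemma 2.** We have $\Pi\mathcal K^+\subset\mathcal K_0^+\subset\operatorname{Dom}D$, and
$$\langle Dx,Dy\rangle=\langle y,x\rangle,\qquad x,y\in\mathcal K_0^+. \tag{9}$$

*Proof.* The space $\mathcal L^+$ is invariant under $e^{-itL}$, and $D\mathcal L^+=\mathcal L^-$. So $\langle x,e^{-itL}Dy\rangle$ is real for $x,y\in\mathcal L^+$. For the spectral measures of $L$ this says
$$d\mu_{y,x}(-z)=e^{-\beta z}\,d\mu_{x,y}(z).$$
Integration gives (9) on $\mathcal L^+$. Since $D$ is closed, (9) extends to $\mathcal K_0^+$.

The closed real space $\{x\in\mathcal H_0:\operatorname{Im}\langle x,\mathcal L^-\rangle=0\}$ contains both $\Pi\mathcal K^+$ and $\mathcal K_0^+$. Let $x$ in this space be real-orthogonal to $\mathcal K_0^+$, and let $y\in\mathcal L^+$. The two conditions on $x$, applied to all $e^{-itL}y$, give
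$$\overline{d\mu_{x,y}(-z)}=e^{-\beta z}d\mu_{x,y}(z),\qquad \overline{d\mu_{x,y}(-z)}=-d\mu_{x,y}(z).$$
Hence $\mu_{x,y}=0$, and $x=0$ by Lemma 1(b). The space therefore equals $\mathcal K_0^+$. ∎

For $\psi\in\mathcal H$, define a real distribution by $u_\psi(F)=2\operatorname{Im}\langle\psi,\Phi(F)\rangle$ for real $F$. It is a solution in $L^2_{\rm loc}(M)$. We have $u_{Kv}=v$ for $v\in\mathcal S_{\mathbb R}$, and $u_{e^{-itL}\psi}=u_\psi\circ\phi_t$.

**Lemma 3.** Let $\Gamma\subset B$ be open and $b>0$. Suppose $\psi\in\mathcal K^+$ and $\operatorname{Im}\langle\psi,k_jf\rangle=0$ for all real $f\in C_c^\infty((0,b)\times\Gamma)$. Then $u_\psi$ vanishes on the outer side of the $j$-th horizon near each $p_j(v,\omega)$ with $0\le v<b$ and $\omega\in\Gamma$.

*Proof.* Take $j=1$. The hypothesis holds automatically for $f\in\mathcal D^-$. Functions vanishing near $v=0$ are dense for the seminorm (8). So the hypothesis holds for all real $f\in C_c^\infty((-\infty,b)\times\Gamma)$.

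Using the flow, and rescaling $b$ accordingly, we may assume that $p=p_1(v,\omega)$ satisfies $J^-(p)\cap J^+(\Sigma)\subset O$. Since the horizon is achronal, this set meets $\{U=0\}$ only in $p_1([0,v]\times\{\omega\})$.

Let $F$ be a real test function supported in $\{U>0\}$ and sufficiently near $p$. The compact set $C=J^-(\operatorname{supp}F)\cap J^+(\Sigma)$ then lies in $O$ and meets $\{U=0\}$ only in $(-\infty,b)\times\Gamma$. Multiply the advanced solution of $Py=F$ by a cutoff which equals one near $C$ and is supported close to $C$. This gives $\chi\in C_c^\infty(O)$ with $P\chi=F$ on $J^+(\Sigma)$, such that $f=\chi|_{U=0}$ is supported in $(-\infty,b)\times\Gamma$.

In $O\cap\{U>0\}$, every $u\in\mathcal S^+_{\mathbb R}$ is supported in $J^+(\Sigma)$. Hence
$$\int uF=\int_{U>0}uP\chi=-\int_{U<0}uP\chi=-\sigma(u,S_1f).$$
By continuity in $Ku$, we get $u_\psi(F)=-2\operatorname{Im}\langle\psi,k_1f\rangle=0$. For $j=2$, use the retarded solution. ∎

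## 5. Unique continuation from the horizon

**Lemma 4.** Let $u$ be a smooth solution near an open segment of a generator of a null hypersurface. Suppose $u$ vanishes on one side of the hypersurface, and near one point of the segment. Then $u$ vanishes near the whole segment.

*Proof.* Otherwise, moving along the generator from the given point, we reach a first point $p\in\operatorname{supp}u$.

Near $p$, solve the eikonal equation to obtain a defining function $x$ of the hypersurface with $\nabla x$ null and $\operatorname{supp}u\subset\{x\le0\}$. Choose coordinates $(x,v,y)$ centred at $p$ with $\partial_v=\pm\nabla x$, such that the earlier points of the generator have $v<0$. Since $\partial_v$ is geodesic,
$$\nabla^2x(\partial_v,\cdot)=0,\qquad\nabla^2y^i(\partial_v,\partial_v)=0. \tag{10}$$

Take a small closed coordinate box around $p$ whose face $v=-v_0$ misses $\operatorname{supp}u$. Put
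$$\psi=x-|y|^2+\eta,\qquad\eta=\varepsilon e^{-\ell v},$$
where we first choose $\ell$ large and then $\varepsilon$ small. Let $p'$ maximize $\psi$ over the part of $\operatorname{supp}u$ in the box. Since $\psi(p')\ge\psi(p)=\varepsilon$, at $p'$ we have $v\le0$ and $|x|+|y|^2\le\eta$. So $p'$ is interior to the box.

We check (F4) at $p'$. The constants below are independent of $\ell\ge1$ and $\varepsilon$, as long as $\ell\eta$ is small. First,
$$g^{-1}(d\psi,d\psi)=\mp2\ell\eta+O(\eta+\ell^2\eta^2)\ne0.$$
Next let $Y\ne0$ be null with $Y\psi=0$. The metric is positive definite on the span of the $\partial_{y^i}$, and $g(\partial_v,\cdot)=\pm dx$. So
$$|Y^y|^2\le C\big(|Y^v||Y^x|+|Y^x|^2\big),\qquad |Y^x|\le2\sqrt\eta\,|Y^y|+\ell\eta|Y^v| .$$
These imply $|Y^x|^2+|Y^y|^2\le C\ell\eta|Y^v|^2$, and in particular $Y^v\ne0$. With (10) we obtain
$$\nabla^2\psi(Y,Y)\ge(\ell^2-C\ell)\,\eta\,|Y^v|^2>0.$$
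By (F4), $u$ vanishes near $p'$, a contradiction. ∎

**Lemma 5.**

(a) Fix $\omega\in B$ and $b>0$. Let $u$ be a solution near the points $p_j(v,\omega)$, for $j=1,2$ and $0\le v<b$, with $X^ku\in L^2_{\rm loc}$ for all $k$. Suppose that near each $p_j(v,\omega)$, $u$ vanishes on the outer side of the $j$-th horizon. Then $u$ vanishes near all these points.

(b) Let $\psi\mapsto y_\psi$ be a continuous linear map from a real Hilbert space to $L^2_{\rm loc}$ solutions on an invariant neighbourhood of $M^+\cup B$. Suppose it intertwines a strongly continuous orthogonal group with the flow. If each $y_\psi$ vanishes on both outer sides near $B$, then each $y_\psi$ vanishes on $M^+$.

*Proof.* (a) The wavefront set of $u$ consists of null covectors annihilating $X$. Every null geodesic through $\omega$ immediately enters $\{U>0\}\cup\{V<0\}$ in one of its two directions. By propagation of singularities, $u$ is smooth near $\omega$.

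At the other points under consideration, the only null covectors annihilating $X$ are conormal to the horizon. They propagate along the generator to $\omega$, so $u$ is smooth near these points too. Finally, $u$ vanishes near $p_j(v,\omega)$ for small $v<0$, because these points lie on the outer side of the other horizon. Now apply Lemma 4.

(b) By averaging over the group with a mollifier, we may assume $X^ky_\psi\in L^2_{\rm loc}$ for all $k$. Then $y_\psi$ is smooth in $M^+$, where $X$ is timelike.

For each open set in a countable base, the vectors $\psi$ such that $y_\psi$ vanishes on it form a closed subspace. By Baire's theorem, some $\psi$ lies in none of the proper ones. The support of this $y_\psi$ contains all the other supports, so it is invariant.

By (a), this support misses a neighbourhood of $B$. Its part in $M^+$ is therefore $\mathbb R\times C$, where the closed set $C$ contains no component of $\Sigma^+$. If $C$ were nonempty, some open coordinate ball in its complement would touch it. This contradicts (F5), applied to the cylinder over the boundary of the ball. ∎

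## 6. Proof of Theorem B

Write $K_0=\Pi K$, $K'=(1-\Pi)K$ and $\Phi'=K'E$.

**The part $K'$ has no commutator.** Let $u\in\mathcal S_{\mathbb R}^+$. By Lemma 2, $K'u$ belongs to the invariant closed real space $\mathcal K^+\cap\mathcal H_0^\perp$. For $\psi$ in this space, Lemmas 3 and 5(b) give $u_\psi=0$ on $M^+$. Also $u_\psi=0$ on $M^-$, because $\psi\in\mathcal K^+$.

Hence $\operatorname{Im}\langle K'u,K'v\rangle=0$ for $v\in\mathcal S^\pm_{\mathbb R}$. The same holds for $u\in\mathcal S^-_{\mathbb R}$. By (F2), it holds for all real $u,v$. So
$$\lambda_0=\langle K_0\cdot,K_0\cdot\rangle$$
is an invariant two-point function. It is pure by Lemma 1(a). Identity (9), applied to $x$ and $e^{-itL}y$, is its $\beta$-KMS condition on $M^+$. The same holds on $M^-$ for the future-directed flow.

**The part $\Phi'$ is smooth and invariant.** The preceding step gives $\|\Phi'(F)\|=\|\Phi'(\bar F)\|$. So the wavefront set of $\Phi'$ is symmetric under $\xi\mapsto-\xi$. It is contained in that of $\Phi$, which lies in one half of the null cone. Hence $\Phi'$ is a smooth $\mathcal H$-valued solution, and $\lambda_0$ is Hadamard.

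Since $(1-\Pi)k_j=0$, formula (7) shows that $\Phi'$ is constant along the horizon generators. Thus $X\Phi'$ vanishes on both horizons. Green's formula on a null hypersurface involves only tangential derivatives, so
$$y_\psi=1_{M^+}\operatorname{Re}\langle\psi,X\Phi'\rangle$$
is a solution on $M^+\cup\bigcup_t\phi_tO$. Lemma 5(b) gives $X\Phi'=0$ on $M^+$. The same holds on $M^-$. So $X\Phi'$ has zero Cauchy data and vanishes on $M$.

Therefore $C(x,x')=\langle\Phi'(x),\Phi'(x')\rangle$ has the properties listed in part 3. Conversely, adding any such kernel to $\Lambda_0$ gives an invariant Hadamard two-point function.

**The form $\lambda_0$ does not depend on $\lambda$.** Let $u$ be a real finite-energy solution and let $f$ be real. Choose real $f_l$ converging to $if$ in the seminorm (8), which is independent of $\lambda$. Then
$$2\langle Ku,k_jf\rangle=\lim_l\sigma(u,S_jf_l)+i\sigma(u,S_jf).$$
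This determines the inner products of $Ku$ with a family spanning $\mathcal H_0$. Taking $u=S_if'$, it also determines the Gram matrix of that family. Hence it determines $\|\Pi Ku\|$, and so $\lambda_0$.

If $\lambda$ is pure, then $K'\mathcal S_{\mathbb R}$ is dense in the complex space $\mathcal H_0^\perp$. All inner products in that space are then real, so it is zero and $\lambda=\lambda_0$. This proves parts 2 and 3.

**Subcriticality.** Let $u,v\in\mathcal S^+_{\mathbb R}$, and put $x=K_0u$ and $y=K_0v$. By (9),
$$i\sigma(u,v)=\int(1-e^{-\beta z})\,d\mu_{x,y}(z).$$
Identity (1) does not require positivity. Replacing $v$ by $Xv$ and using (1), we obtain
$$\mathcal E(u,v)=\int z(1-e^{-\beta z})\,d\mu_{x,y}=\langle\vartheta(L)^{-1}x,\vartheta(L)^{-1}y\rangle. \tag{11}$$
In particular $a_+\ge0$. Since $(1-e^{-\beta z})/z\le\beta(1+e^{-\beta z})$ and $\|Dy\|=\|y\|$, the Cauchy–Schwarz inequality gives
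$$|\sigma(u,v)|^2\le2\beta\,\mathcal E(u,u)\,\|Kv\|^2.$$
Take $u=(f,0)$ and $v=(0,f')$, with $f'$ supported in a fixed compact subset of $\Sigma^+$. By (F1),
$$|\langle f,f'\rangle_{\mathfrak h_+}|^2\le c\,a_+(f)\,\|f'\|^2_{\mathfrak h_+}.$$
So $a_+$ is subcritical, and by symmetry so is $a_-$. ∎

## 7. Proof of Theorem C

### Sufficiency

Let $r$ be an optical reflection, and put $N'=\frac12(N-N\circ r)$. As $r$ is an involution exchanging the sides of $B$, we have $d(N\circ r)=-dN$ on $B$. So $c=N'/N$ is smooth and positive on $\Sigma$, and equals one on $B$. Define
$$h'=c^2h,\qquad m'=c^{-2}\big(m-c^{-\alpha}N^{-1}\operatorname{div}_h(N\nabla c^\alpha)\big).$$
Integration by parts gives $a_\pm(c^\alpha f)=a'_\pm(f)$. Consequently the primed data have the same $\gamma$ and $\tilde m$ as the original data. Since $N'$ is odd under $r$, both $h'$ and $m'$ are even. The smooth function $N'm'$ is odd and so vanishes on $B$. Hence $m'$ is smooth on $\Sigma$.

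Thus $r$ is a reflection for $(h',N',0,m')$, the surface gravity is unchanged, and $a'_+$ is subcritical. The primed wedges are conformal to the original ones, hence globally hyperbolic. Steps 1–3 of Section 3 therefore apply to the primed data.

The map of Cauchy data
$$(u,\partial_nu)\mapsto(c^{-\alpha}u,\ c^{-\alpha-1}\partial_nu)$$
preserves $\sigma$ and intertwines the dynamics in the wedges. Pulling back by it gives a pseudodifferential two-point function for $P$. This function is invariant on $\mathcal S^+\oplus\mathcal S^-$ and KMS in each wedge. Step 4 shows that it is Hadamard and invariant on $M$.

### Necessity

Suppose an invariant Hadamard state exists. By Theorem B, both forms $a_\pm$ are subcritical. We construct the optical reflection in five steps.

**Step 1. A unitary map between the wedges.** Let $\mathcal E^\pm$ be the completion of $\mathcal S^\pm$ for $a_\pm(u_0)+\|u_1\|^2_{\mathfrak h_\pm}$. By (11) and its counterpart for $M^-$, the maps
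$$\mathcal U^\pm=\vartheta(\pm L)^{-1}K_0$$
extend to isometries $\mathcal E^\pm\to\mathcal H_0$ intertwining $T_t$ and $e^{-itL}$.

For $f\in\mathcal D^\pm$, the approximation in the proof of Lemma 1(b) shows that $S_jf\in\mathcal E^\pm$ and $\mathcal U^\pm S_jf=\vartheta(\pm L)^{-1}k_jf$. The set $\mathcal L^\pm$ is invariant and has dense span. By the spectral theorem, $\vartheta(\pm L)^{-1}\mathcal L^\pm$ also has dense span. So $\mathcal U^\pm$ is unitary, and the $S_jf$ span a dense subspace of $\mathcal E^\pm$.

By Lemma 1(c), the unitary $\mathcal W=-(\mathcal U^-)^{-1}\mathcal U^+$ satisfies
$$\mathcal WS_jf=S_j\check f,\qquad f\in\mathcal D^+,\quad j=1,2. \tag{12}$$
In particular it commutes with complex conjugation.

In the static case $\Sigma$ is totally geodesic, so $\Sigma\cap O=\{U+V=0\}$. Time reflection in a wedge therefore exchanges $p_1(v,\omega)$ and $p_2(v,\omega)$. It acts on data by $\Theta(u_0,u_1)=(u_0,-u_1)$, and (7) gives $\Theta S_1f=S_2f$. Thus $\mathcal W$ commutes with $\Theta$. Restricting it to $\{u_0=0\}$ gives a real unitary map $W:\mathfrak h_+\to\mathfrak h_-$ with
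$$WA_+=A_-W.$$
Here $A_\pm$ is the restriction of $H^2$ to $\mathfrak h_\pm$. It is a self-adjoint extension of the differential operator of $a_\pm$. By elliptic regularity,
$$C_c^\infty(\Sigma^\pm)\subset\bigcap_k\operatorname{Dom}A_\pm^k\subset C^\infty(\Sigma^\pm). \tag{13}$$

**Step 2. Arrival times.** Each $\Sigma^\pm$ is connected because $B$ is. Each $(\Sigma^\pm,\gamma)$ is complete because it is a Cauchy surface for $-dt^2+\gamma$. For $y\in\Sigma^\pm$ put
$$v_y(\omega)=\inf\{v>0:\ p_1(\pm v,\omega)\in J^\pm(y)\}.$$
This function on $B$ is positive and lower semicontinuous. We establish its properties for $y\in\Sigma^+$; the other side is symmetric.

Let $y_s=(-s,s,\omega)\in\Sigma^+$. If $se^{\kappa t}=v$ and $s\to0$, then $\phi_ty_s\to p_1(v,\omega)$. Moreover $\phi_ty_s\in J^+(y)$ exactly when $d_\gamma(y,y_s)\le t$. The set $J^+(y)$ is closed, and $p_1(v,\omega)$ lies in the open set $I^+(y)$ when $v>v_y(\omega)$. Hence
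$$v_y(\omega)=\lim_{s\to0}s\,e^{\kappa d_\gamma(y,y_s)}. \tag{14}$$

We use the normal form of [GL] on both sides of $B$. Solve the noncharacteristic problem
$$2\langle dN,d\chi\rangle_h+N|d\chi|_h^2=\frac{\kappa^2-|dN|_h^2}{N},\qquad\chi|_B=0,$$
whose right side is smooth. Put $x=Ne^\chi/\kappa$. Then $dx$ has length one for the metric $e^{2\chi}h$. Gaussian coordinates for this metric give a collar $(-x_0,x_0)\times B$ in $\Sigma$ with
$$\gamma=\frac{dx^2+\bar h_x}{\kappa^2x^2}.$$
The point with collar coordinates $(s,\omega)$ is at $\gamma$-distance $O(s)$ from $y_s$, so it may replace $y_s$ in (14). It follows that $v_y(\omega)$ is finite and that $\log v_y(\omega)$ is $\kappa$-Lipschitz in $y$. It also follows that
$$\min_Bv_y=v_y(\omega)=|x|\qquad\text{for }y=(x,\omega)\text{ in the collar},\ x\neq0. \tag{15}$$

Finally, *the minimum $v_*$ of $v_y$ and any one minimizer $\omega_*$ determine $y\in\Sigma^+$.* Indeed, the cut $p_1(\{v_*\}\times B)$ meets $J^+(y)$ but not $I^+(y)$. So $y$ is joined to $p_1(v_*,\omega_*)$ by a null geodesic normal to this cut. This geodesic is not the horizon generator, which does not meet $\Sigma^+$. It is therefore the other null normal geodesic, and that geodesic meets $\Sigma$ exactly once.

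**Step 3. Localization.** For open $\Gamma\subset B$ and $b>0$, let
$$\Omega_\pm(\Gamma,b)=\{y\in\Sigma^\pm:\ \inf_\Gamma v_y<b\}.$$
We claim that, in $\mathfrak h_+$,
$$\overline{\{[S_1f]_1:\ f\in C_c^\infty((0,b)\times\Gamma)\}}=L^2(\Omega_+(\Gamma,b)). \tag{16}$$
The inclusion $\subset$ is finite speed of propagation.

For the converse, let $f_*\in\mathfrak h_+$ be real and orthogonal to the left side. Put $z=(0,f_*)\in\mathcal E^+$. Since $[S_2f]_1=-[S_1f]_1$, the vector $z$ is orthogonal to both $S_1f$ and $S_2f$.

Let $z_\rho=\int\rho(t)T_tz\,dt$, where $\rho$ is a real mollifier supported in $(-\delta,\delta)$. Put $b'=be^{-\kappa\delta}$. Then $z_\rho$ is orthogonal to $S_jf$ whenever $f$ is supported in $(0,b')\times\Gamma$.

Set $\psi=\vartheta(L)\mathcal U^+Xz_\rho$. It depends continuously on $z$ and lies in the domain of every power of $L$. We have
$$\psi\in\mathcal K^+,\qquad 2\operatorname{Im}\langle\psi,k_jf\rangle=\mathcal E(z_\rho,S_jf)\quad(f\in\mathcal D^+),\qquad u_\psi|_{\Sigma^+}=[z_\rho]_1.$$
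Indeed, for $z\in\mathcal S^+_{\mathbb R}$ we have $\psi=K_0Xz_\rho$. The first two statements, and the identity $u_\psi(t,\cdot)=[T_tz_\rho]_1$ on $M^+$, then follow from (1) and the fact that $\lambda_0$ is a two-point function. They extend to all real $z\in\mathcal E^+$ by continuity.

By Lemmas 3 and 5(a), $u_\psi$ vanishes near $p_j(v,\omega)$ for $j=1,2$, $0\le v<b'$ and $\omega\in\Gamma$. Fix such an $\omega$ and $b''<b'$. For small $s$, $u_\psi$ vanishes near the orbit segment
$$\{\phi_ty_s:\ se^{\kappa|t|}\le b''\}.$$
By (F5) and (14), it vanishes at every $y\in\Sigma^+$ with $v_y(\omega)<b''$. Thus $[z_\rho]_1=0$ on $\Omega_+(\Gamma,b')$. Letting $\delta\to0$ gives $f_*=0$ on $\Omega_+(\Gamma,b)$, which proves (16).

Combining (12), (16) and its counterpart for $M^-$, we obtain
$$W\,1_{\Omega_+(\Gamma,b)}\,W^{-1}=1_{\Omega_-(\Gamma,b)}. \tag{17}$$
Let $\Gamma$ run through a countable base and $b$ through the positive rationals. A lower semicontinuous function is determined by its infima on a base. By Step 2, the sets $\Omega_\pm(\Gamma,b)$ therefore separate points. A countable separating family of Borel sets generates the Borel $\sigma$-algebra of a standard Borel space. So (17) gives
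$$W\,L^\infty(\Sigma^+)\,W^{-1}=L^\infty(\Sigma^-).$$

**Step 4. $W$ comes from an isometry.** For real $f\in C_c^\infty(\Sigma^+)$, write $f^\sharp=WfW^{-1}\in L^\infty(\Sigma^-)$. By (13), multiplication by $f^\sharp$ maps $C_c^\infty$ into $C^\infty$. So $f^\sharp$ is smooth. The identity $[[A_\pm,f],f]=-2|df|_\gamma^2$ gives
$$|df^\sharp|^2_\gamma=(|df|^2_\gamma)^\sharp. \tag{18}$$

By completeness there are cutoffs $0\le f_l\le1$ tending pointwise to one, with $\sup|df_l|_\gamma\to0$. Then $f_l^\sharp\to1$ strongly as operators, and by (18) also pointwise. So for each $y\in\Sigma^-$, the map $f\mapsto f^\sharp(y)$ extends to a nonzero character of $C_0(\Sigma^+)$. It is evaluation at a point $\iota(y)$.

Thus $f^\sharp=f\circ\iota$, and $\iota:\Sigma^-\to\Sigma^+$ is smooth. The formula extends to bounded Borel $f$ by bounded pointwise limits. The same construction for $W^{-1}$ gives a smooth inverse of $\iota$. By (18), $\iota$ is an isometry for $\gamma$.

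Identify $\mathfrak h_\pm$ with $L^2(\Sigma^\pm,\gamma)$ through multiplication by $|N|^\alpha$. Then $A_\pm$ acts as $-\Delta_\gamma+\tilde m$. The real unitary $W(\iota^*)^{-1}$ commutes with $L^\infty(\Sigma^-)$, so it is multiplication by a function with values $\pm1$. By (13) this function is smooth, hence constant. Now $WA_+=A_-W$ gives $\tilde m\circ\iota=\tilde m$.

**Step 5. Smoothness across $B$.** For each $\Gamma$, the functions $\inf_\Gamma v_y$ and $\inf_\Gamma v_{\iota(y)}$ are continuous in $y\in\Sigma^-$. By (17) they agree almost everywhere, hence everywhere. So $v_{\iota(y)}=v_y$.

By (15) and the last paragraph of Step 2, $\iota(x,\omega)=(-x,\omega)$ in the collar. Define $r$ to be $\iota$ on $\Sigma^-$, $\iota^{-1}$ on $\Sigma^+$, and the identity on $B$. Then $r$ is smooth and is an optical reflection. ∎

## 8. Proof of Corollary D

1. The first statement follows from Poincaré's inequality and Theorem A. On Kruskal spacetime with horizon radius $\varrho_0$ and $m=0$,
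$$a_+(f)\ge\int_{S^2}\int_{\varrho_0}^\infty\varrho(\varrho-\varrho_0)|\partial_\varrho f|^2\,d\varrho\,d\omega.$$
The reciprocal of the weight is integrable at infinity. Writing $f(\varrho)=-\int_\varrho^\infty\partial_\varrho f$ and applying the Cauchy–Schwarz inequality proves subcriticality.

2. Here $\Sigma^+$ is a hemisphere, $N$ vanishes simply on its boundary, and $a_+(f)=\int N|df|^2$. Logarithmic cutoffs give $f_l\to1$ locally uniformly with $a_+(f_l)\to0$. So $a_+$ is not subcritical, and Theorem B excludes an invariant Hadamard state.

3. Let $r_0$ be the usual reflection of the Kruskal metric. By (14), $v_{r_0y}=v_y$. If an invariant Hadamard state exists, the map $\iota$ of Section 7 has the same property, so $\iota=r_0$ on $\Sigma^-$. Then $\tilde m\circ r_0=\tilde m$, which forces $m\circ r_0=m$. ∎

## References

[BW] C. Bär, R. Tagne Wafo, *Initial value problems for wave equations on manifolds*, Math. Phys. Anal. Geom. 18 (2015).

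[CP] J. Chazarain, A. Piriou, *Introduction to the Theory of Linear Partial Differential Equations*, North-Holland, 1982.

[FS] D. Fischer-Colbrie, R. Schoen, *The structure of complete stable minimal surfaces in 3-manifolds of non-negative scalar curvature*, Comm. Pure Appl. Math. 33 (1980).

[G1] C. Gérard, *On the Hartle-Hawking-Israel states for spacetimes with static bifurcate Killing horizons*, arXiv:1608.06739.

[G2] C. Gérard, *The Hartle-Hawking-Israel state on spacetimes with stationary bifurcate Killing horizons*, Rev. Math. Phys. 33 (2021), arXiv:1806.07645.

[GL] C. R. Graham, J. M. Lee, *Einstein metrics with prescribed conformal infinity on the ball*, Adv. Math. 87 (1991).

[GW] C. Gérard, M. Wrochna, *Construction of Hadamard states by pseudo-differential calculus*, Comm. Math. Phys. 325 (2014).

[H] L. Hörmander, *The Analysis of Linear Partial Differential Operators* III, IV, Springer, 1985.

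[HS] R. Hora, A. Sá Barreto, *Inverse scattering with partial data on asymptotically hyperbolic manifolds*, arXiv:1307.8402.

[IK] A. Ionescu, S. Klainerman, *Uniqueness results for ill-posed characteristic problems in curved space-times*, Comm. Math. Phys. 285 (2009).

[K1] B. S. Kay, *The double-wedge algebra for quantum fields on Schwarzschild and Minkowski spacetimes*, Comm. Math. Phys. 100 (1985).

[K2] B. S. Kay, *Sufficient conditions for quasifree states and an improved uniqueness theorem for quantum fields on space-times with horizons*, J. Math. Phys. 34 (1993).

[KKL] A. Katchalov, Y. Kurylev, M. Lassas, *Inverse Boundary Spectral Problems*, Chapman & Hall/CRC, 2001.

[KL] B. S. Kay, U. Lupo, *Non-existence of isometry-invariant Hadamard states for a Kruskal black hole in a box and for massless fields on 1+1 Minkowski spacetime with a uniformly accelerating mirror*, Class. Quantum Grav. 33 (2016), arXiv:1502.06582.

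[KW] B. S. Kay, R. M. Wald, *Theorems on the uniqueness and thermal properties of stationary, nonsingular, quasifree states on spacetimes with a bifurcate Killing horizon*, Phys. Rep. 207 (1991).

[L] N. Lerner, *Unique continuation through transversal characteristic hypersurfaces*, J. Anal. Math. 138 (2019).

[R] M. Radzikowski, *Micro-local approach to the Hadamard condition in quantum field theory on curved space-time*, Comm. Math. Phys. 179 (1996).

[S] K. Sanders, *On the construction of Hartle-Hawking-Israel states across a static bifurcate Killing horizon*, Lett. Math. Phys. 105 (2015), arXiv:1310.5537.

[SB] A. Sá Barreto, *Radiation fields, scattering, and inverse scattering on asymptotically hyperbolic manifolds*, Duke Math. J. 129 (2005).

[SV] H. Sahlmann, R. Verch, *Passivity and microlocal spectrum condition*, Comm. Math. Phys. 214 (2000).

[T] D. Tataru, *Unique continuation for solutions to PDE's; between Hörmander's theorem and Holmgren's theorem*, Comm. Partial Differential Equations 20 (1995).
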